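# A finite-order proof of uniqueness of the control set of a linear system on a Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Da Silva and Zsigmond proved a uniqueness theorem for the control set around the identity of a linear system on a Lie group. Their proof rests on two other papers, which show that the reachable set contains the center-unstable subgroup. We give a short proof of the whole theorem, including that inclusion, from classical facts alone. The main tool is an elementary lemma about control maps of finite order.

## 1. The theorem

Let $G$ be a connected Lie group with identity $e$. A *linear system* on $G$ is

$$\dot g=\mathcal X(g)+\sum_{j=1}^m u_j(t)X^j(g).$$

Here the $X^j$ are right invariant, and the flow $\varphi_t$ of $\mathcal X$ consists of automorphisms of $G$. Controls are measurable, with values in a compact convex set $\Omega\subset\mathbb R^m$ such that $0\in\operatorname{int}\Omega$.

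Write $(d\varphi_t)_e=e^{t\mathcal D}$. Split $\mathfrak g=\mathfrak g^+\oplus\mathfrak g^0\oplus\mathfrak g^-$ according to the sign of the real parts of the eigenvalues of the derivation $\mathcal D$. Let $G^\pm$, $G^0$ and $G^{\pm,0}$ be the connected subgroups with Lie algebras $\mathfrak g^\pm$, $\mathfrak g^0$ and $\mathfrak g^\pm\oplus\mathfrak g^0$.

Let $\mathcal A(x)$ be the set reachable from $x$. Put $\mathcal A=\mathcal A(e)$ and $\mathcal A^*=\{x: e\in\mathcal A(x)\}$. A *control set* [8] is a nonempty set $\mathcal C'$ that is maximal with the following two properties:

- **(i)** From each $x\in\mathcal C'$, some trajectory stays in $\mathcal C'$ for all $t\ge0$.
- **(ii)** $\mathcal C'\subset\operatorname{cl}\mathcal A(x)$ for each $x\in\mathcal C'$.

We use the following hypothesis.

> **(F)** Every connected semisimple Lie subgroup of $G^0$ has finite center.

**Theorem.** *Assume that $\mathcal A$ is open. Then $\mathcal C=\operatorname{cl}\mathcal A\cap\mathcal A^*$ is a control set with $e$ in its interior. Moreover:*

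**(a)** *Under (F), $\mathcal C$ is the only control set whose interior meets both $G^{+,0}G^-$ and $G^{-,0}G^+$.*

**(b)** *If $G$ is solvable or $G^0$ is compact, then (F) holds and $G=G^{+,0}G^-=G^{-,0}G^+$. Hence $\mathcal C$ is the only control set with nonempty interior.*

This is the main theorem of Ayala, Da Silva and Zsigmond [1, §3.2], together with the consequence announced in their abstract. They assume that all semisimple subgroups of $G$ have finite center, which implies (F).

### Previous work

The simplest proof I know of is spread over three papers. Its hard part is the inclusion $G^{+,0}\subset\mathcal A$, which [1] quotes.

1. Da Silva [2] shows that $\mathcal A$ contains the invariant nilpotent subgroups of $G^0$. He uses a double induction, over the lower central series and over a Jordan filtration, with repeated Baker–Campbell–Hausdorff corrections. A second argument passes from the nilradical to solvable subgroups.
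2. Ayala and Da Silva [3] treat the semisimple quotient of the generalized kernel of $\mathcal D$, separating the compact and noncompact cases. In the latter they construct a semigroup and apply a result of San Martin [4, Lemma 4.1]. They then reassemble $G^0$ from generalized eigenspaces.
3. The paper [1] builds a periodic orbit through two control sets. It uses an invariant metric, exact controllability in the interior of a control set, and the fact that periodic orbits cannot leave that interior.

Later work on semisimple groups [5] still quotes the inclusion from [3]. The paper [6] studies existence and uniqueness under different hypotheses, for solvable groups only. The related paper [7] is discussed in Section 6.

### What is new

The contribution is the proof.

- **One lemma drives both items 1 and 2.** Lemma 1 says that a single control map of finite order on $L/M$ is enough to pass from $M\subset\mathcal A$ to $L\subset\mathcal A$. In the solvable case that map is the drift itself. In the semisimple case it comes from a $2\times2$ matrix of order six. No Baker–Campbell–Hausdorff formula, nilradical, semigroup theorem, compact/noncompact distinction or reassembly is needed.
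- **Item 3 becomes two limits** taken directly from the definition. No theorem about control sets is used.

Several ideas are retained. Identity (2) below and the use of periods of the imaginary eigenvalues come from [2]. The reduction modulo the radical, the subalgebra $\mathbb RX+\mathfrak r$ and the short argument for $G^+$ appear in [3]. Contraction along $G^\pm$ is the idea of [1], and Section 5 shortens the decomposition arguments of [1, 2]. Perturbing a unipotent element to an elliptic one inside $\mathfrak{sl}_2$ is, as I recall, also the idea behind San Martin's lemma.

## 2. Preliminaries

### Lie theory

Lie subgroups are connected, need not be closed, and carry their own Lie topology. A subgroup and its Lie algebra are denoted by corresponding letters. A subgroup is *invariant* if every $\varphi_t$ preserves it, or equivalently if $\mathcal D$ preserves its Lie algebra.

Let $\mathfrak n$ be an ideal of $\mathfrak l$.

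- **(L1)** If $\mathfrak l=\mathfrak k+\mathfrak n$ for a subalgebra $\mathfrak k$, then $L=KN=NK$.
- **(L2)** If automorphisms $\alpha,\beta$ of $L$ preserve $\mathfrak n$ and induce the same map on $\mathfrak l/\mathfrak n$, then $\alpha(x)\in\beta(x)N$ for all $x\in L$.

To check either fact, pass to the universal cover of $L$, where the subgroup with Lie algebra $\mathfrak n$ is closed, and take the quotient.

We also use the Levi decomposition, and the following textbook facts about a real semisimple Lie algebra $\mathfrak s$ [11, 12].

- Every derivation of $\mathfrak s$ is inner. In particular, the adjoint group is closed in $GL(\mathfrak s)$.
- (Jordan) Each $X\in\mathfrak s$ is a sum $X_s+X_n$ of commuting elements of $\mathfrak s$, with $\operatorname{ad}X_s$ semisimple and $\operatorname{ad}X_n$ nilpotent.
- (Jacobson–Morozov) If $\operatorname{ad}X_n$ is nilpotent, there is a homomorphism $\rho:\mathfrak{sl}_2(\mathbb R)\to\mathfrak s$ with $\rho(E_{12})=X_n$. Here $E_{ij}$ are the matrix units, and $\rho=0$ if $X_n=0$.
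- Every finite-dimensional representation of $\mathfrak{sl}_2(\mathbb R)$ integrates to $SL_2(\mathbb R)$.
- (Weyl) If $\mathfrak s$ has an invariant inner product, every connected group with Lie algebra $\mathfrak s$ has finite center.

Elements of $G^\pm$ are products of exponentials from $\mathfrak g^\pm$. So, as $t\to+\infty$, we have $\varphi_t(h)\to e$ for $h\in G^-$ and $\varphi_{-t}(h)\to e$ for $h\in G^+$.

### Control maps

Let $\mathcal A_t$ be the set reachable from $e$ at time $t$. These sets increase with $t$, because the zero control keeps $e$ fixed.

If $a(t)$ is a solution starting at $e$, differentiation shows that $a(t)\varphi_t(x)$ is the solution starting at $x$ with the same control. So the time-$t$ maps of the system are exactly the maps

$$f(x)=a\,\varphi_t(x),\qquad a\in\mathcal A_t.$$

We call them *control maps of duration $t$*. They are homeomorphisms, are closed under composition, and satisfy

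$$f(xy)=f(x)\varphi_t(y),\qquad f(\mathcal A)\subset\mathcal A,\qquad f^{-1}(\mathcal A^*)\subset\mathcal A^*.\tag{1}$$

Since $f(e)m=f(\varphi_{-t}(m))$, it follows that

$$\mathcal AM=\mathcal A\quad\text{for every invariant subgroup }M\subset\mathcal A.\tag{2}$$

From now on $\mathcal A$ is open. We use this hypothesis in its usual equivalent form: there are $\tau>0$ and an open neighborhood $U$ of $e$ such that

$$U\subset\mathcal A_t\quad\text{for all }t\ge\tau.\tag{3}$$

To derive (3), recall the classical accessibility theorem [9, 10]. For an analytic system, if the set reachable from a point has nonempty interior, then the set reachable in time at most $1$ has interior points arbitrarily near that point. So we can choose $a\in\operatorname{int}\mathcal A_1$ so near $e$ that $\varphi_{-1}(a^{-1})$ lies in $\mathcal A$, say in $\mathcal A_s$. Then $\mathcal A_{1+s}=\mathcal A_1\varphi_1(\mathcal A_s)$ contains $\mathcal A_1a^{-1}$, which is a neighborhood of $e$.

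By (3), $\mathcal A^*$ contains the neighborhood $\varphi_{-\tau}(U^{-1})$ of $e$. Hence $\mathcal A^*=\bigcup_f f^{-1}(\operatorname{int}\mathcal A^*)$ is open as well.

## 3. The reachable set contains $G^{+,0}$

**Lemma 1 (finite order).** *Let $M\subset L$ be invariant subgroups with $M\subset\mathcal A$. Suppose that, for some $t\ge\tau$, $a\in U\cap L$ and $k\ge1$, the $k$-th iterate of $f(x)=a\varphi_t(x)$ satisfies $f^k(x)\in xM$ for all $x\in L$. Then $L\subset\mathcal A$.*

*Proof.* The set $V=(U\cap L)a^{-1}$ is a neighborhood of $e$ in $L$. By (3), $y\mapsto vf(y)$ is a control map for each $v\in V$. So for $x\in\mathcal A\cap L$, (1) and (2) give

$$vx\in v f\big(f^{k-1}(x)\big)M\subset\mathcal AM=\mathcal A.$$

Thus $\mathcal A$ contains $\bigcup_nV^n=L$. ∎

**Proposition 2.** *Under (F), $G^{+,0}\subset\mathcal A$ and $G^{-,0}\subset\mathcal A^*$.*

*Proof.* **Step 1: every solvable invariant subgroup $L$ of $G^0$ lies in $\mathcal A$.**

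We use induction on $\dim L$, the case $L=\{e\}$ being trivial. Let $\mathfrak m$ be a maximal proper $\mathcal D$-invariant subspace of $\mathfrak l$ containing $[\mathfrak l,\mathfrak l]$. It is an ideal, and $M\subset\mathcal A$ by induction.

On $\mathfrak l/\mathfrak m$, the map $\mathcal D$ is irreducible with imaginary eigenvalues. So it is zero on a line or generates the rotations of a plane. In both cases $e^{t\mathcal D}$ is the identity on $\mathfrak l/\mathfrak m$ for some $t\ge\tau$. By (L2), $\varphi_t(x)\in xM$ for all $x\in L$. Apply Lemma 1 with $a=e$ and $k=1$.

**Step 2: $G^0\subset\mathcal A$.**

Take a Levi decomposition $\mathfrak g^0=\mathfrak r\oplus\mathfrak s$, with $\mathfrak r$ the radical. The derivation $\mathcal D$ preserves $\mathfrak r$ and acts on $\mathfrak g^0/\mathfrak r\cong\mathfrak s$ as $\operatorname{ad}X$, for some $X\in\mathfrak s$. The subalgebra $\mathfrak m=\mathbb RX+\mathfrak r$ is solvable and satisfies $\mathcal D\mathfrak m\subset\mathfrak r$. So $M\subset\mathcal A$ by Step 1. By (L2),

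$$\varphi_t(x)\in\exp(tX)\,x\exp(-tX)\,R\subset\exp(tX)\,xM\qquad(x\in G^0).$$

Hence, for $a\in G^0$, the map $x\mapsto a\varphi_t(x)$ acts on the cosets $xM$ as left multiplication by $w=a\exp(tX)$. By Lemma 1, it suffices to find $t\ge\tau$ and $a\in U\cap S$ for which $w$ has finite order.

Write $X=X_s+X_n$, choose $\rho$ by Jacobson–Morozov, and put $Y=\rho(E_{21})$. For $t>0$ take

$$a=\exp(-Y/t)\exp(-tX_s),\qquad\text{so that}\qquad w=\exp(-Y/t)\exp(tX_n).$$

*The element $w$ has finite order.* Integrate $\operatorname{ad}_{\mathfrak s}\circ\rho$ to $SL_2(\mathbb R)$. Then $\operatorname{Ad}_S(w)$ is the image of

$$\begin{pmatrix}1&0\\-1/t&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}1&t\\-1/t&0\end{pmatrix}.$$

This matrix has trace $1$ and determinant $1$, hence order $6$. So $w^6$ lies in the center of $S$, which is finite by (F).

*The element $a$ lies in $U$ for some $t\ge\tau$.* The operator $\operatorname{ad}_{\mathfrak s}X_s$ is semisimple. Its eigenvalues are those of $\mathcal D$ on $\mathfrak g^0/\mathfrak r$, so they are imaginary. Since $\operatorname{Ad}_S$ has closed image and finite kernel, the group $\exp(\mathbb RX_s)$ has compact closure in $S$. Therefore $\exp(tX_s)\to e$ along some sequence $t\to\infty$. Along that sequence, $a\to e$.

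**Step 3: conclusion.**

If $h\in G^+$, then $\varphi_{-t}(h)\in\mathcal A$ for large $t$, so $h\in\varphi_t(\mathcal A)\subset\mathcal A$. Since $\mathfrak g^+$ is an ideal of $\mathfrak g^+\oplus\mathfrak g^0$, (L1) and (2) give

$$G^{+,0}=G^+G^0\subset\mathcal AG^0=\mathcal A.$$

The time-reversed system is linear, with derivation $-\mathcal D$ and open reachable set $\mathcal A^*$. Applying the result to it gives $G^{-,0}\subset\mathcal A^*$. ∎

## 4. Existence of $\mathcal C$ and proof of (a)

The set $\mathcal C$ contains the open neighborhood $\mathcal A\cap\mathcal A^*$ of $e$. Any $x\in\mathcal C$ can be steered to $e$ and then kept there. This trajectory stays in $\mathcal A^*$, and by (1) it stays in $\operatorname{cl}\mathcal A$. Also $\mathcal A(x)\supset\mathcal A$. So $\mathcal C$ satisfies (i) and (ii).

Next we note:

$$\text{If }\mathcal C'\text{ satisfies (ii) and meets both }\mathcal A\text{ and }\mathcal A^*,\text{ then }\mathcal C'\subset\mathcal C.\tag{4}$$

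Indeed, a point $x\in\mathcal C'\cap\mathcal A$ gives $\mathcal C'\subset\operatorname{cl}\mathcal A(x)\subset\operatorname{cl}\mathcal A$. For each $y\in\mathcal C'$, the open set $\mathcal A^*$ meets $\operatorname{cl}\mathcal A(y)$. It therefore meets $\mathcal A(y)$, so $y\in\mathcal A^*$.

By (4), $\mathcal C$ is maximal, so it is a control set.

Now assume (F). Let $\mathcal C'$ be any control set and let $x\in\operatorname{int}\mathcal C'$. Starting from $x$, stay in $\mathcal C'$ for time $n$ by (i), and then return close to $x$ by (ii). This gives control maps $f_n$ of durations $t_n\to\infty$ with $f_n(x)\to x$.

- **Suppose $x\in G^{+,0}G^-$.** By Proposition 2, $xh\in\mathcal A$ for some $h\in G^-$. Then
$$\mathcal A\ni f_n(xh)=f_n(x)\varphi_{t_n}(h)\longrightarrow x.$$
So $\mathcal C'$ meets $\mathcal A$.

- **Suppose $x\in G^{-,0}G^+$.** By Proposition 2, $xh\in\mathcal A^*$ for some $h\in G^+$. The points $y_n=x\varphi_{-t_n}(h)$ tend to $x$, and
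$$f_n(y_n)=f_n(x)h\longrightarrow xh\in\mathcal A^*.$$
As $\mathcal A^*$ is open, (1) gives $y_n\in\mathcal A^*$ for large $n$. So $\mathcal C'$ meets $\mathcal A^*$.

If $\operatorname{int}\mathcal C'$ meets both products, possibly at different points, then $\mathcal C'\subset\mathcal C$ by (4). By maximality, $\mathcal C'=\mathcal C$. ∎

## 5. Proof of (b)

Hypothesis (F) is trivial if $G$ is solvable. If $G^0$ is compact, it follows from Weyl's theorem. Put $P=G^{+,0}G^-$. It suffices to prove $G=P$, since replacing $\mathcal D$ by $-\mathcal D$ gives the other factorization.

*Every solvable invariant subgroup $L$ lies in $P$.* We use induction on $\dim L$. With $\mathfrak l'=[\mathfrak l,\mathfrak l]$, the algebra $\mathfrak l$ is the sum of the subalgebra $\mathfrak l\cap(\mathfrak g^+\oplus\mathfrak g^0)$ and the ideal $\mathfrak l'+(\mathfrak l\cap\mathfrak g^-)$. Two applications of (L1) and the induction hypothesis give

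$$L\subset G^{+,0}L'G^-\subset G^{+,0}PG^-=P.$$

This settles the case of solvable $G$.

Now let $G^0$ be compact, and let $\mathfrak q$ be the radical of $\mathfrak g$. On $\bar{\mathfrak g}=\mathfrak g/\mathfrak q$, the derivation $\mathcal D$ induces some $\operatorname{ad}\bar X$. The projection maps $\mathfrak g^0$ onto the corresponding spectral subspace $\bar{\mathfrak g}^0$, which contains $\bar X$. Lift $\bar X$ to $X\in\mathfrak g^0$.

By compactness, $\operatorname{Ad}(\exp tX)$ is bounded for $t\in\mathbb R$. So $\operatorname{ad}X$, and hence $\operatorname{ad}\bar X$, has only imaginary eigenvalues. Thus $\bar{\mathfrak g}=\bar{\mathfrak g}^0$, that is, $\mathfrak g=\mathfrak g^0+\mathfrak q$. As $Q$ is solvable and invariant, (L1) gives $G=G^0Q\subset G^0P=P$. ∎

This completes the proof of the theorem.

## 6. Remarks

**Hypothesis (F) cannot be dropped.** Let $G$ be the universal cover of $SL_2(\mathbb R)$, and let $\varphi_t$ be conjugation by $\exp(tE_{12})$. Let $X^1,X^2,X^3$ be a basis of $\mathfrak g$, and let $\Omega$ be a small ball. Then $G=G^0$. Every sufficiently slow curve near $e$ is a trajectory, so $e\in\operatorname{int}\mathcal A$, and $\mathcal A$ is open by (1).

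The group $G$ acts on the universal cover $\mathbb R$ of the circle of directions in $\mathbb R^2$, and $\exp(tE_{12})$ fixes $0$. Along a trajectory, $\theta=g\cdot0$ satisfies $\dot\theta=-\sin^2\theta+O(|u|)$. For small $\Omega$ this is negative at $\theta=\pi/2$, so $\theta<\pi/2$ on $\mathcal A$.

Let $z$ be the central element with $z\cdot0=\pi$. It is fixed by every $\varphi_t$, so right translation by $z$ commutes with all control maps. Thus $\mathcal Cz$ is a control set with nonempty interior. It differs from $\mathcal C$ because $z\notin\operatorname{cl}\mathcal A$.

Chain transitivity of $\varphi_t$ on $G^0$ is asserted in the arXiv version of [7] with no hypothesis on the center. Together with (3), it would imply $G^0\subset\mathcal A$. The example shows that this route also needs such a hypothesis.

**Two-sided invariance.** In [1], condition (i) is written for all $t\in\mathbb R$. The theorem holds with that reading too. The only extra point to check is that $\mathcal C$ satisfies it. Each point of $\mathcal A$ has a backward trajectory in $\mathcal A$, which eventually rests at $e$. The controls form a weak\* compact set on which solutions depend continuously [8, Ch. 4], so each point of $\operatorname{cl}\mathcal A$ has a backward trajectory in $\operatorname{cl}\mathcal A$. Backward trajectories never leave $\mathcal A^*$.
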